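\documentclass[12pt,onecolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Complex}{{\mathbb{C}}}
\newcommand{\CN}{{\mathcal{CN}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\sl Proof\/}:\ \ }{\par\medskip}

\begin{document}
\title{A Short Proof of the Optimality\\ of the ARQ-DDF Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azarian, El Gamal and Schniter showed that dynamic decode and forward
with automatic repeat request (ARQ-DDF) attains the optimal diversity
multiplexing tradeoff of the two-user multiple access relay (MAR)
channel. They also showed that it approaches the optimal tradeoff of
the cooperative vector multiple access (CVMA) channel as the number
$L$ of rounds grows. We give short, self-contained proofs of both
theorems. For the MAR channel, the outage estimate is the sum of two
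inequalities, one for the relay and one for the destination, and it
holds for any number of users. For the CVMA channel, a zero-forcing
acknowledgement rule reduces the estimate to the inequality
$x+y\le 1+xy$ on the unit square. This gives diversity at least
$3-r_e/\lfloor L/2\rfloor$ at effective multiplexing gain $r_e$, which
improves the original two-round bound for $1<r_e<2$.
\end{abstract}

\section{Background}
In the dynamic decode and forward (DDF) protocol of \cite{AES:05}, a
half-duplex helper listens for as long as it needs to decode, and then
transmits from an independent codebook. Azarian, El Gamal and Schniter
\cite{AES:06} combined this protocol with ARQ and analyzed its
diversity multiplexing tradeoff (DMT) in the MAR and CVMA channels.
Their proofs control a bounded distance decoder, solve a series of
piecewise minimizations over the helper's listening time, and invoke
the tradeoffs found in \cite{AES:05,ZT:03,ECD:06,TVZ:04}. Related work
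treats single-user ARQ relaying \cite{TDK:07} and DDF with finite block
length \cite{KC:08,LS:11}; the two-user MAR analysis in \cite{LS:11}
again computes an exponent for each listening time.

Here we reprove Theorems 3 and 4 of \cite{AES:06}, with the same
numbering, without solving any minimization or quoting any known
tradeoff. The transmitters behave as in \cite{AES:06}, and we change
only the way the destination decodes and acknowledges. Several of the
tools are standard. Acknowledging according to accumulated mutual
information is familiar from \cite{CT:01}. The pairwise error bound and
the use of channel exponents come from \cite{ZT:03}, and the
classification of errors by sets of users from \cite{TVZ:04}. It is
known that a DDF relay may be delayed until mid-block at no cost
\cite{MAE:07,LS:11}, and the rotation we use to handle a $2\times2$
determinant appears, for example, in \cite{CAL:07}. Our contribution is
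the pair of outage arguments in Sections \ref{app:mar} and
\ref{app:cvma}.

The model is that of \cite{AES:06}. Each of $N$ users has an
independent, uniform message of $TR$ bits, to be delivered in at most
$L$ rounds of $T$ symbols. The block length $T$ may grow with the
signal to noise ratio $\rho$. The channel gains are independent
$\CN(0,1)$ variables that stay fixed for all $L$ rounds. The noises are
independent, white and complex Gaussian, with fixed positive variances
of which the largest is $1$. The power constraint is short-term: for
every realization of the gains, each node spends mean energy at most
$T\rho$ per round. Nodes are half-duplex and have one antenna, except
for the two-antenna CVMA destination. A receiver knows its incoming
gains and, as in \cite{AES:05}, the destination knows when a helper
starts to transmit. The only feedback is the destination's ACK/NACK
signals, which all nodes hear.

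Logarithms are to base $2$. With $P_{E_i}$ the error probability of
user $i$, the throughput, effective multiplexing gain and diversity
gain are
\begin{align*}
\eta=\frac{NR}{\mathbb{E}[\text{number of rounds}]},\qquad
r_e=\lim_{\rho\to\infty}\frac{\eta}{\log\rho},\qquad
d=-\lim_{\rho\to\infty}\frac{\log\max_i P_{E_i}}{\log\rho}.
\end{align*}
Our bounds on $d$ hold for both the lower and the upper limit. Rates
are understood to be bounded away from zero, which matters only when
$r_e=0$. The symbols $\doteq$, $\dot\le$ and $\dot\ge$ compare
exponents of $\rho$.

Sections \ref{sec:MAR} and \ref{sec:CVMA} describe the two protocols,
state the results and indicate why they hold. Section \ref{sec:conc}
concludes, and the Appendix contains the complete proofs.

\section{The Multiple Access Relay Channel}\label{sec:MAR}
In the MAR channel, $N$ users who do not hear one another share one
relay. We first state a coding lemma and a converse lemma, both of
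which will also serve for the CVMA channel.

Given a target $r_e$, set
\begin{align}
\gamma=\frac{\rho}{(\log\rho)^3},\qquad \lambda=\log\gamma,\qquad
T=\lceil3\lambda\rceil,\qquad
R=1+\Big\lfloor\frac{r_e\lambda}{N}\Big\rfloor. \label{eq:par}
\end{align}
We use a fixed number of codebooks, each indexed by one message or by
the tuple of all messages. Codewords have length $LT$, and all their
symbols are drawn independently from $\CN(0,2\gamma)$. A node that
transmits at time $t$ sends the $t$th symbol of a codeword.

Suppose that a receiver wants a set $P$ of messages, and that all other
messages have been removed from its observations by subtraction or
projection. For $S\subseteq P$, let $H_{t,S}$ be the matrix of gains
from the transmitters whose codeword at time $t$ is indexed by at least
one message in $S$. We call the receiver \emph{ready} if, summing over
its observations,
\begin{align}
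\sum_t\log\det\big(I+\gamma H_{t,S}H_{t,S}^\dagger\big)\ge |S|\,T(R+1)
\quad\text{for all nonempty }S\subseteq P. \label{eq:ready}
\end{align}
In our protocols, nodes decode by minimum distance, and only when they
are ready. The one exception is that the destination must decide on any
remaining messages after round $L$. If it is then not ready, we say
that an \emph{outage} occurs.

\begin{lemma}\label{lem:code}
Suppose that such a protocol makes a bounded number of decoding
decisions, and that its schedule of listening, transmitting, decoding
and acknowledging depends only on the gains. For large $\rho$ there
are codebooks, with every symbol of energy at most $\rho$, for which
\[
\Pr\{\text{some message is decoded wrongly}\}
\le 2\Pr\{\text{outage}\}+O(\gamma^{-3}).
\]
\end{lemma}
\begin{proof}(Sketch) The one-bit margin in \eqref{eq:ready} makes the
union bound for a ready receiver $O(2^{-T})$. The throughput does not
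depend on the codebooks, so only the error probability has to be
controlled when they are fixed.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $A$ be a nonempty set of users, and let $H$ be the matrix of gains
from $A$ to all antennas outside $A$. There is a constant $c>0$ such
that every protocol satisfies the following.
\begin{enumerate}
\item[(a)] If, for some fixed $\delta>0$, the event
$L\log\det(I+c\rho HH^\dagger)\le(1-\delta)|A|R$ has probability
$\dot\ge\ \rho^{-d_0}$, then $d\le d_0$.
\item[(b)] If $A$ is one user, $H$ has $n$ entries and $r_e<NL$, then
$d\le n\big(1-\frac{r_e}{NL}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}(Sketch) Merge the nodes outside $A$ into one receiver and
apply Fano's inequality.
\end{proof}

The ARQ-DDF protocol for the MAR channel runs as follows. The users
transmit until they receive a common ACK or round $L$ ends. The relay
listens until it is ready for all $N$ messages. It then decodes them
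and transmits the codeword that its own codebook assigns to the decoded
tuple. The destination decodes and sends the ACK at the end of the
first round after which it is ready for all $N$ messages.

\begin{theorem}\label{thm:mar}
For $N\ge1$, $L\ge2$ and $0\le r_e<1$, the optimal DMT of the symmetric
$N$-user MAR channel is
\begin{align}
d_{\mathrm{MAR}}(r_e,L)=2\Big(1-\frac{r_e}{NL}\Big), \label{eq:mar}
\end{align}
and the ARQ-DDF protocol achieves it. In particular, the optimal DMT
for two users is $2-r_e/L$.
\end{theorem}
\begin{proof}(Sketch) Lemma \ref{lem:cut}(b) gives the converse. For
achievability, write \eqref{eq:mar} as $d_0$, and let $f$ be the
fraction of the $L$ rounds for which the relay listens, raised to $1/2$
if it is smaller. A relay this slow costs an exponent of at least
$(1-\frac1{2f})d_0$. An outage at the destination then costs at least
$\frac1{2f}d_0$ more. The sum does not depend on $f$.
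\end{proof}

The cases $N=1$ and $N=2$ are Lemma 1 and Theorem 3 of \cite{AES:06},
where the extension to more users is mentioned without proof. The
non-ARQ curve in Lemma 2 of \cite{AES:06}, which is an intermediate
step there, is not needed.

\section{The Cooperative Vector Multiple-Access Channel}\label{sec:CVMA}
In the CVMA channel there are two users, who may help each other, and
the destination has two antennas. A user sends its own codeword until
it is acknowledged. If its partner is then still pending, it listens
until it is ready for the partner's message. It decodes that message
and transmits it from a second, independent codebook.

Let $g_1,g_2\in\Complex^2$ be the channels from the users to the
destination. After each round $\ell<L$, the destination treats each
pending user separately. It projects the received signal onto the line
orthogonal to the \emph{other} user's channel, which removes everything
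that the other user has sent. If this projection makes the destination
ready, it decodes and acknowledges the message. After round $L$, it
subtracts the transmission of any acknowledged message and decodes the
pending messages jointly, using both antennas.

\begin{theorem}\label{thm:cvma}
Let $0\le r_e<2$. If $r_e\le L$, the optimal diversity gain of the
symmetric CVMA channel satisfies
\begin{align}
d_{\mathrm{CVMA}}(r_e,L)\le
\min\Big\{3\Big(1-\frac{r_e}{2L}\Big),\ 4-\frac{3r_e}{L}\Big\}.
\label{eq:up}
\end{align}
For every $L\ge2$, the ARQ-DDF protocol achieves
\begin{align}
d_{\mathrm{DDF\text{-}CVMA}}(r_e,L)\ge 3-\frac{r_e}{\lfloor L/2\rfloor}.
\label{eq:low}
\end{align}
Its diversity gain therefore tends to the optimal value $3$ as
$L\to\infty$.
\end{theorem}
\begin{proof}(Sketch) The upper bound comes from two cuts in Lemma
\ref{lem:cut}. For the lower bound, suppose that user 2 fails. Only
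three independent quantities matter: $g_2$, the component of $g_1$
orthogonal to $g_2$, and the link from user 2 to user 1. The second of
these determines both how soon user 1 is acknowledged and how much its
help is worth. Every outage forces the same linear inequality on the
three exponents.
\end{proof}

For $L=2$, Theorem 4 of \cite{AES:06} gives the lower bound $3-r_e$ on
$[0,1)$, $4-2r_e$ on $[1,\frac43)$ and $2-\frac{r_e}{2}$ on
$[\frac43,2)$. Our bound $3-r_e$ equals it for $r_e\le1$ and exceeds it
for $1<r_e<2$. The condition $r_e\le L$, which is not written in
\cite{AES:06}, is automatic for $L\ge2$. It is necessary for $L=1$,
since non-cooperative transmission achieves $2-r_e$ \cite{TVZ:04}, and
this exceeds $4-3r_e$ when $r_e>1$.

\section{Conclusions}\label{sec:conc}
When acknowledgements depend only on the gains, both optimality
theorems for ARQ-DDF reduce to outage estimates. In each estimate the
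helper's listening time can be eliminated directly, so no exponent has
to be computed as a function of it. The same arguments cover any number
of MAR users and give an explicit CVMA bound for every $L\ge2$.

\section{Appendix}
Throughout, $\rho$ is large. Define the \emph{level} of a scalar or
vector gain $g$ by
\[
a(g)=\min\Big\{1,\ \frac{\log(1+\gamma\|g\|^2)}{\lambda}\Big\}\in[0,1].
\]
We need two facts about levels. First, if $\xi_1,\dots,\xi_q$ are
independent $\CN(0,I)$ vectors of fixed dimensions $n_1,\dots,n_q$,
then, uniformly in $D$,
\begin{align}
\Pr\Big\{\sum_i n_i\big(1-a(\xi_i)\big)\ge D\Big\}
=O(\lambda^q\gamma^{-D}). \label{eq:tail}
\end{align}
Indeed, $1-a(\xi_i)\ge x>0$ implies $\|\xi_i\|^2\le\gamma^{-x}$, which
has probability at most $\gamma^{-n_ix}$. Round each $1-a(\xi_i)$ down
to a multiple of $1/\lambda$. There are at most $(1+\lambda)^q$
outcomes, and each outcome compatible with the event in \eqref{eq:tail}
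has probability at most $2^{n_1+\dots+n_q}\gamma^{-D}$.

Second, let a helper need $T'$ symbols to become ready, with
$T'=\infty$ allowed, and let $h_J$ be the vector of its gains from a
set $J$ of users. For every integer $1\le n\le T'$ there is a nonempty
set $J$ of the users it is decoding such that
\begin{align}
n\lambda\,a(h_J)\le|J|\,T(R+2). \label{eq:listen}
\end{align}
This is because \eqref{eq:ready} fails for some $J$ after $n-1$
symbols, and $\lambda a(h_J)\le\lambda\le T$.

\subsection{Proof of Lemma \ref{lem:code}}
Fix the gains, and hence the schedule. Consider an auxiliary system in
which each decision is recorded, but the true messages are used in its
place for relaying and subtraction. The real and auxiliary systems
agree up to and including the first wrong decision. It therefore
suffices to bound the errors of the auxiliary system.

Consider a ready receiver, and a competing message tuple that differs
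from the true one exactly on $S$. The differences $\Delta_t$ between
the two noiseless received signals are independent, with law
$\CN(0,4\gamma H_{t,S}H_{t,S}^\dagger)$. By the Chernoff bound and
\eqref{eq:ready}, the competitor is preferred with probability at most
\[
\mathbb{E}\,e^{-\sum_t\|\Delta_t\|^2/4}
=\prod_t\det\big(I+\gamma H_{t,S}H_{t,S}^\dagger\big)^{-1}
\le2^{-|S|T(R+1)}.
\]
There are at most $2^{|S|TR}$ such competitors, and boundedly many sets
and decisions. Averaged over the codebooks and gains, the error
probability is thus at most $\Pr\{\text{outage}\}+O(2^{-T})$, where
$2^{-T}\le\gamma^{-3}$.

The codebooks contain $K=2^{O(\lambda^2)}$ symbols in all. With
probability at least $1/2$, every one of them has energy at most
$2\gamma\ln(2K)=O(\gamma\lambda^2)\le\rho$. Conditioning on this event
at most doubles the mean error probability, so some choice of codebooks
has both required properties. \hfill$\square$

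\subsection{Proof of Lemma \ref{lem:cut}}
(a) Fix the gains. Merge all nodes outside $A$ into one receiver that
listens at all times and knows the gains and all messages outside $A$.
This receiver can compute the feedback and cancel its own
transmissions. It is left with $y_t=Hx_t+\nu_t$ for $t\le LT$, where
$x_t$ is the input from $A$, taken to be zero after the last round.
The noise $\nu_t$ is independent of $x_t$, the messages and the earlier
outputs. So the information that the receiver obtains about the
messages of $A$ is at most
\[
\sum_t\big(h(y_t)-h(\nu_t)\big)\le LT\log\det(I+c\rho HH^\dagger).
\]
Here $h$ is differential entropy, and $c$ is $|A|$ divided by the
smallest noise variance. We have used the Gaussian maximum entropy
bound, the concavity of $\log\det$ and the power constraint.

These messages carry $B=|A|TR\ge1$ bits. On the event in (a), Fano's
inequality shows that their conditional error probability $p$ satisfies
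$h_2(p)+pB\ge\delta B$, where $h_2$ is binary entropy. Hence
$h_2(p)+p\ge\delta$, so $p$ is bounded below by a positive constant.
Averaging over the gains gives $\max_iP_{E_i}\ \dot\ge\ \rho^{-d_0}$.

(b) Put $\tau=r_e/(NL)$ and fix $\epsilon>0$. The event
$\rho\|H\|^2\le\rho^{\tau-\epsilon}$ has probability
$\doteq\rho^{-n(1-\tau+\epsilon)}$, and on it the determinant is at
most $1+c\rho^{\tau-\epsilon}$. The inequality in (a) then holds for
some $\delta>0$. For $\tau>0$ this follows from
$R\ge\eta/N=(L\tau+o(1))\log\rho$. For $\tau=0$ it follows because the
determinant tends to $1$ and $R$ is bounded away from zero. Now let
$\epsilon\to0$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:mar}}\label{app:mar}
A user is heard by two antennas, so Lemma \ref{lem:cut}(b) gives the
converse.

For achievability, let $g_i$ and $h_i$ be the gains from user $i$ to
the destination and the relay, and let $g_r$ be the gain from the relay
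to the destination. Write $g_S=(g_i)_{i\in S}$ and
$h_J=(h_i)_{i\in J}$. One round suffices if
$\log(1+\gamma|g_i|^2)\ge N(R+1)$ for every $i$. This fails with
probability $O(\gamma^{r_e-1})\to0$, so the effective multiplexing gain
is $r_e$. It remains to bound the outage probability.

Put $\sigma=(R+2)/(L\lambda)$. Since $\sigma\to r_e/(NL)<1/(2N)$, we
have $N\sigma\le1/2$. For $1\le k\le N$ it follows that
\begin{align}
k(1-k\sigma)\ \ge\ \tfrac{k+1}{2}(1-k\sigma)\ \ge\ 1-\sigma.
\label{eq:k}
\end{align}
To check the second inequality, note that its two sides differ by
$\frac{k-1}{2}(1-(k+2)\sigma)$, and that
$(k+2)\sigma\le2k\sigma\le1$ for $k\ge2$.

Suppose that an outage occurs. Let the relay need $T'$ symbols to
become ready, and let $f$ be the point of $[\frac12,1]$ nearest to
$T'/(LT)$.

\emph{The relay.} If $f>1/2$, apply \eqref{eq:listen} with $n=fLT$. It
gives a set $J$, of size $j$, for which $u=1-a(h_J)$ satisfies
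$f(1-u)\le j\sigma$. Thus
\[
fu\ge f-j\sigma=(2f-1)(1-j\sigma)+(1-f)(1-2j\sigma)
\ge(2f-1)(1-j\sigma).
\]
Multiplying by $j$ and using \eqref{eq:k}, we obtain
\begin{align}
f\,ju\ge(2f-1)(1-\sigma). \label{eq:relay}
\end{align}
If $f=1/2$, then \eqref{eq:relay} holds trivially for any $J$.

\emph{The destination.} Condition \eqref{eq:ready} fails after round
$L$ for some set $S$, of size $k$. Every term of the sum is at least
$\lambda a(g_S)$. The relay is active for at least a fraction $1-f$ of
the terms, and those terms are also at least $\lambda a(g_r)$. With
$v=1-a(g_S)$ and $w=1-a(g_r)$, this gives
\[
v\ge1-k\sigma\qquad\text{and}\qquad fv+(1-f)w\ge1-k\sigma.
\]
Using $f\ge1/2$ and then \eqref{eq:k}, we obtain
\begin{align}
f(kv+w)\ge\tfrac{k-1}{2}\,v+\big(fv+(1-f)w\big)
\ge\tfrac{k+1}{2}(1-k\sigma)\ge1-\sigma. \label{eq:dest}
\end{align}

Adding \eqref{eq:relay} and \eqref{eq:dest} and dividing by $f$ yields
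\[
ju+kv+w\ge2(1-\sigma).
\]
For each fixed pair $(J,S)$, the gains $h_J$, $g_S$ and $g_r$ are
independent, with dimensions $j$, $k$ and $1$. By \eqref{eq:tail} and a
union bound over the pairs, the outage probability is
\[
O(\lambda^3\gamma^{-2(1-\sigma)})\ \dot\le\ \rho^{-2(1-r_e/(NL))}.
\]
Lemma \ref{lem:code} completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:cvma}}\label{app:cvma}
Let $G=(g_1\ g_2)$, and let $h$ be the gain from user 2 to user 1.
Write $g_1=(z',z)$ in an orthonormal basis that is determined by $g_2$
and whose first vector is parallel to $g_2$. By rotation invariance,
$g_2$, $z'$, $z$ and $h$ are independent standard complex Gaussians.
The projection used to decode user 1 has gain $z$. Since
$|\det G|=\|g_2\||z|$, for $\kappa>0$ we have
\begin{align}
\det(I+\kappa GG^\dagger)
&=1+\kappa\big(\|g_2\|^2+|z'|^2+|z|^2\big)+\kappa^2\|g_2\|^2|z|^2
\label{eq:det}\\
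&\ge(1+\kappa\|g_2\|^2)(1+\kappa|z|^2). \label{eq:prod}
\end{align}

\emph{The upper bound.} A user is heard by three antennas, so Lemma
\ref{lem:cut}(b) gives the first term of \eqref{eq:up}. This is the
smaller term when $r_e=0$. Otherwise let $\tau=r_e/L\in(0,1]$ and
$0<\epsilon<\tau$. The event
\[
\rho\|g_2\|^2\le\rho^{\tau-\epsilon},\qquad
\rho|z'|^2\le\rho^{\tau-\epsilon},\qquad \rho|z|^2\le1
\]
has probability $\doteq\rho^{-3(1-\tau+\epsilon)-1}$. On it,
\eqref{eq:det} gives $\det(I+c\rho GG^\dagger)=O(\rho^{\tau-\epsilon})$,
whereas $2R\ge\eta=(L\tau+o(1))\log\rho$. Applying Lemma
\ref{lem:cut}(a) with $A=\{1,2\}$ and letting $\epsilon\to0$ gives
$d\le4-3\tau$.

\emph{The lower bound.} User 1 is acknowledged after the first round if
$\log(1+\gamma|z|^2)\ge R+1$. This fails with probability
$O(\gamma^{r_e/2-1})\to0$, and the same is true for user 2. So the
effective multiplexing gain is $r_e$. Put
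\[
m=\lfloor L/2\rfloor,\qquad s=\frac{R+2}{m\lambda},\qquad
\alpha=a(g_2),\quad\beta=a(z),\quad\theta=a(h).
\]
Suppose that \eqref{eq:ready} fails after round $L$ for a set $S$ of
pending users. By symmetry, at the cost of a factor $2$ in probability,
we may assume that $2\in S$. We claim that
\begin{align}
2\alpha+\beta+\theta\le1+2s. \label{eq:claim}
\end{align}
We keep only the first $2mT$ terms of the sum in \eqref{eq:ready}. Each
is at least $\lambda\alpha$. By \eqref{eq:prod}, it is at least
$\lambda(\alpha+\beta)$ whenever $H_{t,S}=G$.
\begin{enumerate}
\item If $S=\{1,2\}$, then $H_{t,S}=G$ throughout, so
$2(\alpha+\beta)\le2s$. Since $\theta\le1$, \eqref{eq:claim} follows.
\item If $S=\{2\}$ and $\beta\le s$, then also $2\alpha\le s$, and
\eqref{eq:claim} follows again.
\item If $S=\{2\}$ and $\beta>s$, then user 1 is acknowledged by the
end of round $m<L$. Let it need $T'$ further symbols to become ready,
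and put $f=\min\{1,T'/(mT)\}$. By \eqref{eq:listen} with $n=fmT$, we
have $f\theta\le s$. User 1 helps at all times $(1+f)mT<t\le2mT$, and
at those times $H_{t,S}=G$. Hence $2\alpha+(1-f)\beta\le s$. Since
$\beta\le1$ and $(1-f)(1-\theta)\ge0$,
\[
2\alpha+\beta+\theta\ \le\ s+f+\theta\ \le\ s+1+f\theta\ \le\ 1+2s.
\]
\end{enumerate}
This proves \eqref{eq:claim}, which can be rewritten as
\[
2(1-\alpha)+(1-\beta)+(1-\theta)\ge3-2s.
\]
The gains $g_2$, $z$ and $h$ are independent, with dimensions $2$, $1$
and $1$, and $2s\to r_e/m$. By \eqref{eq:tail}, the outage probability
is $\dot\le\ \rho^{-(3-r_e/m)}$, and Lemma \ref{lem:code} gives
\eqref{eq:low}. The limit as $L\to\infty$ follows from \eqref{eq:up}
and \eqref{eq:low}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AES:06} K.~Azarian, H.~El~Gamal and P.~Schniter, ``On the
optimality of the ARQ-DDF protocol,'' arXiv:cs/0602048, 2006; also
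\emph{IEEE Trans. Inf. Theory}, vol.~54, 2008. Statement numbers refer
to the arXiv version.

\bibitem{AES:05} K.~Azarian, H.~El~Gamal and P.~Schniter, ``On the
achievable diversity-multiplexing tradeoff in half-duplex cooperative
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, 2005.

\bibitem{ZT:03} L.~Zheng and D.~Tse, ``Diversity and multiplexing: A
fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans.
Inf. Theory}, vol.~49, no.~5, 2003.

\bibitem{ECD:06} H.~El~Gamal, G.~Caire and M.~O.~Damen, ``The MIMO ARQ
channel: Diversity-multiplexing-delay tradeoff,'' \emph{IEEE Trans.
Inf. Theory}, vol.~52, no.~8, 2006.

\bibitem{TVZ:04} D.~Tse, P.~Viswanath and L.~Zheng,
``Diversity-multiplexing tradeoff in multiple-access channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~50, no.~9, 2004.

\bibitem{TDK:07} T.~Tabet, S.~Dusad and R.~Knopp,
``Diversity-multiplexing-delay tradeoff in half-duplex ARQ relay
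channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.

\bibitem{KC:08} K.~R.~Kumar and G.~Caire, ``Coding and decoding for the
dynamic decode and forward relay protocol,'' arXiv:0801.2588, 2008.

\bibitem{LS:11} C.-P.~Lee and H.-J.~Su, ``Diversity-multiplexing
tradeoff in the multiaccess relay channel with finite block length,''
arXiv:1103.3719, 2011.

\bibitem{CT:01} G.~Caire and D.~Tuninetti, ``The throughput of
hybrid-ARQ protocols for the Gaussian collision channel,'' \emph{IEEE
Trans. Inf. Theory}, vol.~47, no.~5, 2001.

\bibitem{MAE:07} A.~Murugan, K.~Azarian and H.~El~Gamal, ``Cooperative
lattice coding and decoding in half-duplex channels,'' \emph{IEEE J.
Sel. Areas Commun.}, vol.~25, no.~2, 2007.

\bibitem{CAL:07} D.~Chen, K.~Azarian and J.~N.~Laneman, ``A case for
amplify-forward relaying in the block-fading multi-access channel,''
arXiv:cs/0701053, 2007.
\end{thebibliography}
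\end{document}
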